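\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Compact complex manifolds with pseudo-effective tangent bundle]
{On compact complex manifolds with\\ pseudo-effective tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the structure theorem of Hosono--Iwai--Matsumura from projective manifolds to arbitrary compact complex manifolds. If the tangent bundle is pseudo-effective, then a finite \'etale cover admits a submersion onto a torus, and every meromorphic map from this cover to a compact K\"ahler manifold sends the general fiber onto a rationally connected variety. In Fujiki's class, the MRC fibration is itself a submersion onto an \'etale quotient of a torus. For this it suffices that $\Lambda^rT_X$ be pseudo-effective for one positive $r$ smaller than the dimension of the MRC quotient, and this range is optimal.
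\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Campana--Peternell \cite{CP91} and Demailly--Peternell--Schneider \cite{DPS94} showed that a compact K\"ahler manifold with nef tangent bundle is, up to a finite \'etale cover, a smooth family of Fano manifolds over a torus. Hosono--Iwai--Matsumura \cite[Theorem 1.1]{HIM22} proved the counterpart for a projective manifold with pseudo-effective tangent bundle: its MRC fibration is a submersion onto an \'etale quotient of an abelian variety. Their theorem has since been extended to almost nef tangent bundles \cite{Iwa22}, to compact K\"ahler manifolds by Matsumura--Qing \cite{MQ25}, and to projective and K\"ahler klt varieties \cite{IMZ23, MZ26a, MZ26b}.

All these results require a K\"ahler metric. Many manifolds with pseudo-effective tangent bundle have none, for instance non-projective complete toric manifolds and the Iwasawa manifold. The main result of this paper removes the K\"ahler assumption altogether. Recall that Fujiki's class $\mathcal C$ consists of the compact manifolds bimeromorphic to a K\"ahler manifold. All manifolds are connected.

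\begin{theo}\label{main}
Let $X$ be any compact complex manifold with pseudo-effective tangent bundle. Then there are a finite \'etale cover $X'\to X$ and a holomorphic map $\phi\colon X'\to A$ onto a compact complex torus with the following properties:
\begin{itemize}
\item[(1)] The map $\phi$ is a submersion with connected fibers.
\item[(2)] Every dominant meromorphic map from $X'$ to a non-uniruled compact K\"ahler manifold factors meromorphically through $\phi$.
\item[(3)] Every meromorphic map from $X'$ to a compact K\"ahler manifold sends a general fiber of $\phi$ onto a rationally connected variety. In particular, a general fiber is rationally connected if $X\in\mathcal C$.
\item[(4)] The bundle $T_{X'/A}$ is pseudo-effective. So is the tangent bundle of every fiber outside a locally pluripolar subset of $A$.
\end{itemize}
If moreover $T_X$ has a positively curved singular hermitian metric, then:
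\begin{itemize}
\item[(5)] The sequence $0\to T_{X'/A}\to T_{X'}\to\phi^*T_A\to0$ splits, and $\phi$ is locally trivial.
\end{itemize}
\end{theo}

The main content is in (2) and (3); the arguments for (1) and (5) are essentially those of \cite{HIM22}. Outside $\mathcal C$, the fibers need not be rationally connected and the cover cannot be omitted (Example \ref{ex-iwasawa}).

Theorem \ref{main} rests on the following result, in which the positivity assumption is also weakened.

\begin{theo}\label{factor}
Let $f\colon X\dashrightarrow Z$ be a dominant meromorphic map from a compact complex manifold to a non-uniruled compact K\"ahler manifold of dimension $q\geq1$. Assume that $\Lambda^rT_X$ is pseudo-effective, where $r=1$ or $1<r<q$. Then there are a finite \'etale cover $\nu\colon X'\to X$ and a submersion $\psi\colon X'\to A$ with connected fibers onto a torus of dimension $q$ such that $f\circ\nu$ factors meromorphically through $\psi$.
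\end{theo}

In Fujiki's class no cover is needed.

\begin{theo}\label{fujiki}
Let $X\in\mathcal C$, and let $q$ be the dimension of its MRC quotient. Assume that $\Lambda^rT_X$ is pseudo-effective for some $1\leq r\leq q$. Then:
\begin{itemize}
\item[(1)] The MRC fibration is represented by a submersion $X\to Y$ onto a manifold with hermitian flat canonical bundle.
\item[(2)] If $r=1$ or $r<q$, then $Y$ is a finite \'etale quotient of a torus.
\end{itemize}
\end{theo}

Both ranges of $r$ are optimal (Example \ref{ex-range}). Nef exterior powers were studied by Watanabe \cite{Wat21} and Gachet \cite{Gac24}. To my knowledge, Theorems \ref{factor} and \ref{fujiki} with $r\geq 2$ are new even for projective manifolds.

As in \cite{HIM22}, the proof begins by showing that $f$ defines a regular foliation. The earlier proofs then apply a flatness criterion on $X$, and the criteria they use require $X$ to be K\"ahler. We instead move the singular metrics down to the leaf space, using a gluing lemma of Demailly. The leaf space is an orbifold, and it is not known to be K\"ahler at this stage. We therefore construct a K\"ahler orbifold without reflections over it and apply the flatness theorem of Cao--Deng--Matsumura \cite{CDM26} there.

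For K\"ahler $X$, Theorem \ref{main} is essentially the result of \cite{MQ25}. We do not settle the problem, raised in \cite{HIM22}, of whether the rationally connected fibers have big anti-canonical bundle.

\section{Preliminaries}

\subsection{Singular hermitian metrics}

It is convenient to work with dual metrics. For a smooth real $(1,1)$-form $\gamma$, not necessarily closed, a function $v$ is \emph{$\gamma$-psh} if it is quasi-psh with $\ddb v\geq-\gamma$, or if $v\equiv-\infty$.

\begin{defi}[{cf.\ \cite[Definition 2.1]{HIM22}}]
A \emph{$\gamma$-negative metric} on a vector bundle is a family of hermitian seminorms on its fibers, positive definite almost everywhere, such that $\log|u|$ is $\gamma$-psh for every local holomorphic section $u$.

A vector bundle $E$ on a compact complex manifold is \emph{pseudo-effective} if there is a hermitian form $\omega$ such that $\Sym^mE^\vee$ has an $\omega$-negative metric for every $m\geq1$. A \emph{positively curved} metric on $E$ is the dual of a $0$-negative metric on $E^\vee$.
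\end{defi}

\begin{lemm}\label{tensor}
The tensor product of $p$ metrics that are $\omega$-negative is $2p\omega$-negative.
\end{lemm}

\begin{proof}
Near a given point, choose a smooth function $\chi$ with $\omega\leq\ddb\chi\leq2\omega$. After multiplication by $e^\chi$, each factor is $0$-negative. It is then locally a decreasing limit of smooth Griffiths semi-negative metrics, obtained by convolution \cite{Rau15}. The tensor products of these smooth metrics are Griffiths semi-negative, and they decrease to the product metric multiplied by $e^{p\chi}$.
\end{proof}

The following properties are well known in the projective case. We prove them without any K\"ahler assumption.

\begin{lemm}\label{basic}
Let $E$ be a vector bundle of rank $k$ on a compact complex manifold.
\begin{itemize}
\item[(1)] If $E$ is pseudo-effective, so are its quotient bundles and its pull-backs by surjective holomorphic maps from compact manifolds.
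\item[(2)] If $E$ is pseudo-effective, then $\det E$ has a positively curved metric.
\item[(3)] If $D$ is an effective divisor and $\OO(-D)$ has a positively curved metric, then $D=0$.
\item[(4)] If $E$ is pseudo-effective, so is the kernel of any surjection $E\to\OO^{\oplus q}$.
\item[(5)] If $\det E$ is hermitian flat and $\Lambda^rE$ is pseudo-effective for some $1\leq r<k$, then $E$ is pseudo-effective.
\end{itemize}
\end{lemm}

\begin{proof}
(1) Restrict or pull back the metrics.

(2) We use the following observation. Let $V$ be a representation of $\mathrm{GL}_k$, and let $v\in V^{\otimes p}$ be a highest weight vector of weight $\lambda$. The algebra $(\Sym^\bullet V)^{\otimes p}$ is a domain, so $v^m\neq0$. Hence $(\Sym^mV)^{\otimes p}$ contains the irreducible representation of highest weight $m\lambda$.

In particular, $(\det E^\vee)^{\otimes m}$ is a subbundle of $(\Sym^mE^\vee)^{\otimes k}$. By Lemma \ref{tensor}, $\det E$ has singular metrics with curvature at least $-(2k/m)\omega$. Write their weights relative to a fixed smooth metric and normalize them to have supremum zero. By compactness of quasi-psh functions, a subsequence converges to the weight of a positively curved metric.

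(3) For the dual metric, the logarithm of the norm of the canonical section of $\OO(D)$ is psh and not identically $-\infty$. It is therefore a finite constant, so the section has no zeros.

(4) By induction we may assume $q=1$. Let $\tau\colon E\to\OO$ be the surjection and $S$ its kernel. To a homogeneous polynomial $P$ of degree $m$ on $S_x$, associate the polynomial
\[
(e,e')\longmapsto P\bigl(\tau(e)e'-\tau(e')e\bigr)
\]
of bidegree $(m,m)$ on $E_x\times E_x$. We recover $P$ by taking $\tau(e)=1$ and $e'\in S_x$. Thus $\Sym^mS^\vee$ is a subbundle of $(\Sym^mE^\vee)^{\otimes2}$, and Lemma \ref{tensor} applies.

(5) Let $W=\CC^k$. The kernel of the action of $\mathrm{SL}(W)$ on $\Lambda^rW$ is central, so it acts trivially on $\Sym^kW$. Every irreducible representation of a semisimple group occurs in a tensor power of a faithful one. Hence
\[
\Sym^kW\otimes(\det W)^b\subset(\Lambda^rW)^{\otimes p}
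\]
for some integers $b$ and $p\geq1$. The observation in (2) gives, for every $m$,
\[
\Sym^{km}E^\vee\otimes(\det E^\vee)^{bm}\subset\bigl(\Sym^m\Lambda^rE^\vee\bigr)^{\otimes p}.
\]
Since $\det E$ is flat, $\Sym^{km}E^\vee$ has a $2p\omega$-negative metric. For $0<j<k$, use the inclusion $\Sym^{km+j}E^\vee\subset\Sym^{km}E^\vee\otimes\Sym^jE^\vee$ with a fixed smooth metric on the second factor. One multiple of $\omega$ then works in all degrees.
\end{proof}

\begin{rem}\label{nef}
A nef bundle $E$ of rank $k$ is pseudo-effective. Indeed, by \cite[Theorem 1.12]{DPS94}, for every $\varepsilon>0$ the bundle $\OO_{\PP(E)}(1)$ has a smooth metric whose curvature is bounded below by the pull-back of $-\varepsilon\omega$. Take $\varepsilon=1/(m+k)$. Berndtsson's direct image theorem \cite{Ber09}, applied locally after twisting as in Lemma \ref{tensor}, gives a metric on $\Sym^mE\otimes\det E$ with curvature at least $-2\omega$. This remark is used only in Example \ref{ex-twistor}.
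\end{rem}

\subsection{Results from K\"ahler geometry}

We use the following theorems.
\begin{itemize}
\item[(A)] A non-uniruled compact K\"ahler manifold has pseudo-effective canonical bundle \cite{Ou25}.
\item[(B)] A compact K\"ahler manifold has an MRC fibration, that is, an almost holomorphic fibration with rationally connected general fiber over a non-uniruled compact K\"ahler manifold \cite{Cam04, GHS03}. For $X\in\mathcal C$ we use the MRC fibration of a K\"ahler model.
\item[(C)] Let $V$ be a compact K\"ahler klt variety and $\mathcal E$ a reflexive sheaf with $c_1(\mathcal E)=0$. Suppose that there is a K\"ahler form $\omega_V$ such that every $\Sym^m\mathcal E^\vee$ has an $\omega_V$-negative metric on the locus where $V$ is smooth and $\mathcal E$ is locally free. Then the reflexive pull-back of $\mathcal E$ to some finite quasi-\'etale cover of $V$ is locally free and numerically flat \cite[Theorem 1.1]{CDM26}. The smooth case is due to Wu \cite{Wu22}.
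\item[(D)] A line bundle on a compact complex manifold is nef if its pull-back by a surjective holomorphic map from a compact complex manifold is nef \cite{Pau98}. Passing to projective bundles gives the same statement for vector bundles.
\item[(E)] A manifold in $\mathcal C$ with nef tangent bundle is K\"ahler \cite[Corollary 1.6]{Dem92}. If moreover $c_1=0$, it is a finite \'etale quotient of a torus \cite{DPS94}.
\end{itemize}

\section{Proof of the main results}

\subsection{The foliation and its leaf space}

Throughout this subsection, $f\colon X\dashrightarrow Z$ is a dominant meromorphic map between compact complex manifolds, with $n=\dim X$ and $q=\dim Z\geq1$. We assume that
\begin{itemize}
\item $K_Z$ is pseudo-effective;
\item $\Lambda^rT_X$ is pseudo-effective for some $1\leq r\leq q$;
\item $f$ has connected fibers after its indeterminacy is resolved.
\end{itemize}

\begin{prop}\label{regular}
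The fibers of $f$ define a regular foliation $\mathcal F\subset T_X$. Its normal bundle $N=T_X/\mathcal F$ has hermitian flat determinant. If $r=1$ or $r<q$, then $N$ is pseudo-effective.
\end{prop}

\begin{proof}
Let $L\subset\Omega_X^q$ be the saturated subsheaf of rank one that agrees with $f^*K_Z$ at a general point. It is reflexive, hence a line bundle. Denote the inclusion by $\tau$. Outside the indeterminacy locus of $f$, the bundle $L$ is $f^*K_Z$ twisted by an effective divisor, so it has a positively curved metric there. This metric extends to $X$, because psh functions extend across analytic sets of codimension at least two.

Choose a modification $\mu\colon\widehat X\to X$, with $\widehat X$ smooth, on which the meromorphic section of the Grassmann bundle of $\Omega_X$ given by $f^*\Omega_Z$ becomes holomorphic. We obtain a subbundle $V\subset\mu^*\Omega_X$ of rank $q$. The morphism $\mu^*\tau$ factors through the line subbundle $\det V\subset\mu^*\Omega^q_X$. Thus
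\[
\det V=\mu^*L\otimes\OO(D),
\]
where $D$ is an effective divisor whose support is $\mu^{-1}(\{\tau=0\})$.

The bundle $\Lambda^rV^\vee$ is a quotient of $\mu^*\Lambda^rT_X$, and its determinant is a positive power of $\det V^\vee$. By Lemma \ref{basic} (1) and (2), $\det V^\vee$ has a positively curved metric. So does $\OO(-D)=\det V^\vee\otimes\mu^*L$. Hence $D=0$ by Lemma \ref{basic} (3), and $\tau$ vanishes nowhere.

By continuity, $\tau$ is decomposable at every point. Its kernel is therefore a subbundle $\mathcal F\subset T_X$ of corank $q$, and $\mathcal F$ is integrable because it is so on a dense open set. We may now take $\mu$ to be the identity, so that both $L=\det N^\vee$ and $L^\vee$ have positively curved metrics. The sum of their weights is a global psh function, hence constant. The weights are thus pluriharmonic, and $L$ is hermitian flat. The last assertion follows from Lemma \ref{basic} (1) and (5).
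\end{proof}

An \emph{orbifold chart} will be a pair $(U,G)$, where $U\subset\CC^q$ is a ball centered at the origin and $G\subset\mathrm U(q)$ is a finite group. Reflections are allowed.

\begin{lemm}\label{leaf}
The leaf space $Y$ of $\mathcal F$ is a compact complex orbifold, and $f$ induces a bimeromorphic map $Y\dashrightarrow Z$. Around each point of $Y$ there is a chart $(U,G)$ over which $X\to Y$ has the form
\begin{equation}\label{model}
X_U/G\longrightarrow U/G.
\end{equation}
Here $\phi_U\colon X_U\to U$ is an equivariant proper holomorphic submersion with connected fibers, and $G$ acts freely on $X_U$. The orbifold canonical bundle of $Y$ is hermitian flat.
\end{lemm}

\begin{proof}
Let $\mu\colon\widehat X\to X$ be a smooth modification on which $f$ is holomorphic. For $z$ in a dense Zariski open set $Z_0$, the fiber $\widehat X_z$ is smooth and connected, and it meets the locus where $\mu$ is an isomorphism. Its image $L_z\subset X$ is a compact irreducible analytic set of dimension $n-q$ tangent to $\mathcal F$, so it is a leaf. The leaves $L_z$ are distinct and their union is dense.

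By Hironaka's flattening theorem \cite{Hir75}, after shrinking $Z_0$, the $\widehat X_z$ are fibers of a flat family with compact base. Since volume is continuous in such a family, the $L_z$ have uniformly bounded volume.

Fix a finite atlas of relatively compact foliation charts. The volume bound gives an integer $k$ such that each $L_z$ has at most $k$ plaques in each chart. If some leaf had more than $k$ plaques in one chart, holonomy along paths joining them would show the same for all nearby leaves. This contradicts density. Hence all leaves are compact and have uniformly bounded volume.

By Epstein's theorem \cite{Eps76}, such a foliation has finite holonomy groups and a Hausdorff leaf space. A finite group of germs of biholomorphisms is linearizable, so Reeb stability gives the local models \eqref{model}.

The image of $\widehat X$ in $Y\times Z$ is irreducible, and over $Z_0$ it is the graph of the injective map $z\mapsto L_z$. Both of its projections therefore have degree one.

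Finally, $\det N^\vee$ pulls back to $\phi_U^*K_U$ on $X_U$. For the flat metric, the logarithm of the norm of $dt_1\wedge\dots\wedge dt_q$ is pluriharmonic on $X_U$, hence constant on the fibers of $\phi_U$. So the flat metric descends to the charts.
\end{proof}

A smooth function or form on the \emph{complex space} $Y$ is one that is locally the restriction of a smooth function or form under an embedding into some $\CC^l$. This is stronger than smoothness on the orbifold charts. The distinction matters when we apply (C).

\begin{lemm}\label{descent}
Assume that $N$ is pseudo-effective. Then there is a smooth $(1,1)$-form $\gamma$ on the complex space $Y$ with the following property:
\begin{itemize}
\item[$(*)$] For every $m$, the bundles $\Sym^m\Omega_U$ carry $G$-invariant $\gamma$-negative metrics that are compatible with changes of charts.
\end{itemize}
\end{lemm}

\begin{proof}
Fix an $\omega$-negative metric on $\Sym^mN^\vee$. All constants below are independent of $m$.

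Cover $Y$ by finitely many charts $(U_i,G_i)$ as in \eqref{model}. Take them so small that there are open holomorphic embeddings $\sigma_i\colon U_i\times B\to X_{U_i}$ over $U_i$, where $B\subset\CC^{n-q}$ is a ball. We may assume that all these data extend to slightly larger balls.

For $t\in U_i$, an element $\xi\in\Sym^m\Omega_{U_i,t}$ defines a holomorphic section of $\Sym^mN^\vee$ along the fiber $X_t$ of $\phi_{U_i}$. Put
\[
S(\xi)=\sup_{x\in X_t}|\xi|_x,\qquad
H_i(\xi)=e^{2a|t|^2}\sum_{g\in G_i}\int_B|\xi|^2_{g\sigma_i(g^{-1}t,b)}\,db .
\]
The number $S(\xi)$ is a supremum over a leaf, so it does not depend on the chart. The form $H_i$ is hermitian and $G_i$-invariant.

Choose $a$ so large that the pull-back of $\omega$ by each section $t\mapsto g\sigma_i(g^{-1}t,b)$ is at most $a\ddb|t|^2$. Sums and integrals of logarithmically psh functions are logarithmically psh. Hence $\log H_i(u)$ is psh for every local holomorphic section $u$.

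We next compare $H_i$ with $S$. The function $v=\log|\xi|$ is $\omega$-psh on the compact connected manifold $X_t$. Unless $v\equiv-\infty$, the sub-mean value inequality along a chain of coordinate balls gives
\[
\int_{X_t}(\sup v-v)\,\omega^{n-q}\leq C_0 .
\]
The constant is uniform in $t$, since the family is smooth and proper over a neighborhood of $\overline{U_i}$. Jensen's inequality on $\sigma_i(\{t\}\times B)$ now gives the lower bound in
\begin{equation}\label{compare}
C^{-1}S(\xi)^2\leq H_i(\xi)\leq C\,S(\xi)^2 ,
\end{equation}
and the upper bound is clear. In particular, $H_i$ is positive definite almost everywhere, and $H_i\leq C^2H_j$ on overlaps.

We glue as in \cite[Lemma 3.5]{Dem92}. Choose smooth real functions $\theta_i$ on the complex space $Y$, compactly supported in $U_i/G_i$, with $\sum\theta_i^2=1$. Put $H=\sum\theta_i^2H_i$. For a local section $u\not\equiv0$, write $h_i=H_i(u)$ and $h=H(u)$. Then $h_i\leq C^2h$ by \eqref{compare}.

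Suppose first that the functions $\log h_i$ are smooth. Convexity of $\log\sum e^{x_i}$ gives
\[
\ddb\log h\geq\sum_i\frac{\theta_i^2h_i}{h}\,\ddb\log(\theta_i^2h_i)
\geq2\sum_i\frac{h_i}{h}\bigl(\theta_i\ddb\theta_i-\sqrt{-1}\,\partial\theta_i\wedge\overline\partial\theta_i\bigr),
\]
where the resulting inequality extends over the zeros of the $\theta_i$ by continuity. Since $h_i/h\leq C^2$, the right-hand side is at least $-\gamma$ for a smooth semi-positive form $\gamma$ on $Y$ that depends only on $C$ and the $\theta_i$.

In general, regularize the psh functions $\log h_i$ locally by convolution. This preserves the bounds on their differences, so the same inequality holds in the limit. Thus $H^{1/2}$ is the required metric.
\end{proof}

\subsection{Orbifolds with pseudo-effective tangent bundle}

A finite map $\widetilde Y\to Y$ from a manifold is an \emph{orbifold covering} if, over each chart, it is a disjoint union of copies of $U\to U/G$.

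\begin{prop}\label{torus}
Let $Y$ be a compact complex orbifold of dimension $q\geq1$ that is bimeromorphic to a K\"ahler manifold. Assume that its orbifold canonical bundle is hermitian flat and that $(*)$ holds for a smooth form $\gamma$ on the complex space $Y$. Then there is an orbifold covering $A\to Y$ by a torus.
\end{prop}

\begin{proof}
\emph{Step 1: a K\"ahler orbifold without reflections over $Y$.}
Choose a modification $Z\to Y$ with $Z$ a compact K\"ahler manifold. By Hironaka's Chow lemma \cite{Hir75}, there is a coherent ideal $I\subset\OO_Y$ whose blow-up factors through $Z$.

On each chart, apply functorial principalization \cite{Wlo09} to $I\cdot\OO_U$. This gives a finite sequence $U'\to U$ of blow-ups along smooth $G$-invariant centers, compatible with changes of charts, such that $I\cdot\OO_{U'}$ is invertible. Put
\[
U''=U'\times_U\PP(T_U\oplus\OO_U)\cong U'\times\PP^q .
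\]
The quotients $U''/G$ glue to a compact variety $V$ with quotient singularities, which is therefore klt.

The map $V\to Y$ is projective. Indeed, a suitable combination of the exceptional divisors and the tautological bundle is relatively ample on every $U''$ and is compatible with changes of charts, and a power of it descends to $V$. The map $V\to Y$ factors through the blow-up of $I$, hence through $Z$. So $V$ is projective over the compact K\"ahler manifold $Z$, and consequently $V$ is K\"ahler.

An element $g\neq1$ of $G$ acts non-trivially on both $U'$ and $\PP^q$. Its fixed locus in $U''$ thus has codimension at least two. Let $U''_0$ be the set on which $G$ acts freely. Then the smooth locus of $U''/G$ is $U''_0/G$. Moreover $U''_0$ is simply connected, since neither smooth blow-ups nor the removal of a set of codimension at least two change the fundamental group.

\smallskip
\emph{Step 2: flatness.}
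Let $\mathcal E$ be the reflexive sheaf on $V$ given by the $G$-invariant sections of the pull-back of $T_U$ to $U''$. A reflexive power of $\det\mathcal E$ is a hermitian flat line bundle, so $c_1(\mathcal E)=0$.

Since $\gamma$ is smooth on the complex space $Y$, its pull-back is bounded above by a K\"ahler form on $V$. The pull-backs of the metrics in $(*)$ therefore satisfy the hypothesis of (C). We obtain a finite quasi-\'etale cover $M\to V$ on which the reflexive pull-back $\mathcal E_M$ is locally free and numerically flat.

\smallskip
\emph{Step 3: the isotropy groups disappear on $M$.}
By purity of the branch locus, $M\to V$ is \'etale over $U''_0/G$, whose fundamental group is $G$. Hence each connected component of the preimage of $U''/G$ is $U''/\Gamma$ for a subgroup $\Gamma\subset G$. On this component, $\mathcal E_M$ is the sheaf of $\Gamma$-invariant sections of the pull-back of $T_U$. We claim that $\Gamma$ is trivial.

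Let $g\in\Gamma$. It fixes the origin of $U$. If a fixed point lies on a smooth invariant center, then an eigenline of $g$ in the normal space gives a fixed point of the blow-up. Also $g$ has a fixed point on $\PP^q$. So $g$ fixes a point $x\in U''$ over the origin.

A local basis of $\mathcal E_M$ at the image of $x$ gives $q$ invariant sections of the pull-back of $T_U$ near $x$. Their determinant has no zeros on $U''_0$. As the complement of $U''_0$ has codimension at least two, it has no zeros at all. Thus $g$ acts trivially on the fiber at $x$, which is $T_{U,0}$. Hence $g=1$, and the claim follows.

\smallskip
\emph{Step 4: conclusion.}
By Step 3, $M$ is a manifold, and over $U/G$ it is a disjoint union of copies of $U''$. Let $M\to\widetilde Y\to Y$ be the Stein factorization. Since $U''\to U$ has connected fibers, $\widetilde Y\to Y$ is an orbifold covering.

The manifold $\widetilde Y$ belongs to $\mathcal C$, because it is dominated by the K\"ahler manifold $M$. The pull-back of $T_{\widetilde Y}$ to $M$ is $\mathcal E_M$, so $T_{\widetilde Y}$ is nef by (D). Also $c_1(\widetilde Y)=0$. By (E), $\widetilde Y$ has a finite \'etale cover by a torus $A$, and $A\to Y$ is the desired covering.
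\end{proof}

\subsection{The structure theorems}

\begin{proof}[Proof of Theorem \ref{factor}]
Resolve the indeterminacy of $f$, take the Stein factorization, and replace $Z$ with a K\"ahler resolution of the intermediate space. The new $Z$ is generically finite over the old one, so it is still non-uniruled. By (A), the assumptions of Subsection 3.1 hold.

By Proposition \ref{regular} and Lemmas \ref{leaf} and \ref{descent}, the leaf space $Y$ satisfies the assumptions of Proposition \ref{torus}. Let $A\to Y$ be an orbifold covering by a torus, and let $X'$ be the normalization of $X\times_YA$.

Over a copy of $U$ in $A$, the natural map
\[
X_U\longrightarrow(X_U/G)\times_{U/G}U
\]
is finite and surjective, and it is an isomorphism over the locus where $G$ acts freely on $U$. Hence $X'$ equals $X_U$ over this copy of $U$. It follows from Lemma \ref{leaf} that $X'\to X$ is \'etale and that $X'\to A$ is a submersion with connected fibers. Finally, $f$ factors through $Y$, so its pull-back to $X'$ factors through $A$.
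\end{proof}

\begin{proof}[Proof of Theorem \ref{fujiki}]
By (A) and (B), Subsection 3.1 applies to the MRC fibration. Consider a local model \eqref{model}. A general fiber of $\phi_U$ is bimeromorphic to a rationally connected K\"ahler manifold, so it has $\chi(\OO)=1$. The holomorphic Euler characteristic is constant in a smooth proper family, so the central fiber $X_0$ also has $\chi(\OO_{X_0})=1$.

The group $G$ acts freely on $X_0$. By the Riemann--Roch theorem,
\[
1=\chi(\OO_{X_0})=|G|\,\chi(\OO_{X_0/G}),
\]
so $G$ is trivial. Lemma \ref{leaf} now gives (1). Under the assumption of (2), Proposition \ref{regular} and Lemma \ref{descent} allow us to apply Proposition \ref{torus}, and the resulting orbifold covering is \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $\eta\neq0$ be a holomorphic $1$-form on $X$. Principalizing its ideal of zeros gives a surjection $\mu^*T_X\to\OO(-D)$. Lemma \ref{basic} yields $D=0$, so $\eta$ has no zeros (cf.\ \cite[Lemma 3.2]{HIM22}).

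Every compact complex manifold has an Albanese map, which is universal for holomorphic maps to tori \cite{Bla56}. Its image generates the Albanese torus, so non-zero invariant $1$-forms pull back to non-zero forms. Hence the Albanese map of $X$ is a submersion. Its Stein factorization is then \'etale over a torus, and universality shows that the fibers are connected.

The same holds for every finite \'etale cover of $X$. In particular, their Albanese tori have dimension at most $\dim X$. Choose a cover $X'$ for which this dimension is maximal, and let $\phi\colon X'\to A$ be its Albanese map.

(2) Let $f\colon X'\dashrightarrow Z$ be as in the statement, with $\dim Z\geq1$. By Theorem \ref{factor}, there is a finite \'etale cover $X''\to X'$ on which $f$ factors through a torus, and hence through $\Alb(X'')$. The surjection $\Alb(X'')\to A$ is an isogeny by maximality. Therefore $df$ vanishes on $T_{X'/A}$ at a general point. Since the fibers of $\phi$ are connected, $f$ factors through $\phi$.

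(3) Let $g\colon X'\dashrightarrow W$ be a meromorphic map to a compact K\"ahler manifold. Let $W'$ be a K\"ahler resolution of the image of $(g,\phi)$ in $W\times A$. Denote by $p\colon W'\to A$ the projection and by $\rho\colon W'\dashrightarrow Z$ the MRC fibration.

A general fiber of $p$ is the meromorphic image of a fiber of $\phi$. It is thus irreducible, and by (2) it is contracted by $\rho$. Conversely, $p$ contracts the general fibers of $\rho$, because a torus contains no rational curves. So $p$ and $\rho$ have the same general fibers, and these are rationally connected. Their images in $W$ are the images under $g$ of the general fibers of $\phi$. If $X\in\mathcal C$, we may take $g$ bimeromorphic.

(4) The bundle $\phi^*T_A$ is trivial, so $T_{X'/A}$ is pseudo-effective by Lemma \ref{basic} (4). An $\omega$-negative metric on $\Sym^mT_{X'/A}^\vee$ restricts to an $\omega$-negative metric on a fiber, unless its determinant vanishes identically on that fiber.

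By Lemma \ref{tensor}, the logarithm of this determinant is locally quasi-psh. Pull it back by a local section of $\phi$ on which it is not identically $-\infty$. This shows that the exceptional fibers lie over a locally pluripolar set. The union of these sets over all $m$ is again locally pluripolar.

(5) We recall the argument of \cite{Hos17, HIM22}. Equip $\Omega_{X'}$ with a $0$-negative metric. Every global holomorphic $1$-form has constant norm. So we may choose invariant forms on $A$ whose pull-backs $\eta_1,\dots,\eta_q$ are an orthonormal frame of $\phi^*\Omega_A$.

For a local holomorphic $1$-form $u$ and any $\lambda\in\CC$, the function
\[
|u+\lambda\eta_j|^2=|u|^2+2\operatorname{Re}\bigl(\bar\lambda\langle u,\eta_j\rangle\bigr)+|\lambda|^2
\]
is psh. Letting $\lambda\to\infty$ in all directions gives $\partial\overline\partial\langle u,\eta_j\rangle=0$ as a distribution. Applying this also to $zu$, for a local coordinate $z$, gives $\overline\partial\langle u,\eta_j\rangle=0$.

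Thus $u\mapsto\langle u,\eta_j\rangle$ defines a holomorphic vector field $v_j$ with $\eta_i(v_j)=\delta_{ij}$. These fields split the tangent sequence. The map $(t,x)\mapsto\exp(t_1v_1)\cdots\exp(t_qv_q)\,x$, for $x$ in a fixed fiber and small $t$, trivializes $\phi$ near that fiber.
\end{proof}

\section{Examples}

The following examples show the limits of the theorems.

\begin{exam}[The cover is necessary]\label{ex-iwasawa}
Let $\mathbb H=\CC^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),
\]
and let $I=\mathbb Z[\sqrt{-1}]^3\backslash\mathbb H$ be the Iwasawa manifold. Its tangent bundle is trivial. On every finite \'etale cover, the closed holomorphic $1$-forms are spanned by $dx$ and $dy$. So for $I$ the map of Theorem \ref{main} is $(x,y)\colon I\to E\times E$, where $E=\CC/\mathbb Z[\sqrt{-1}]$. Its fibers are elliptic curves, so they are not rationally connected.

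The automorphism $\sigma(x,y,z)=(-x,-y,z+1/4)$ of $I$ has order four. The group it generates acts freely, because $\sigma^2$ has no fixed points. The quotient $X=I/\langle\sigma\rangle$ has hermitian flat tangent bundle, and it maps with connected fibers onto the Kummer surface $(E\times E)/\pm1$.

Suppose that $X$ itself had a fibration onto an \'etale quotient $Y$ of a torus with property (2) of Theorem \ref{main}. The map to the Kummer surface would factor through $Y$, while $I\to Y$ would factor through $E\times E$. Hence $Y$ would be bimeromorphic to a K3 surface, which is impossible.
\end{exam}

\begin{exam}[The metric in (5) is necessary]\label{ex-twistor}
Consider the twistor family of two-dimensional tori over $\PP^1$ (cf.\ \cite{Bla56}). Its total space is the quotient of $\OO(1)^{\oplus2}$ by a lattice of sections, and its period map is non-constant.

Pull it back by a non-constant map from an elliptic curve $C$. We obtain a submersion $p\colon X\to C$ with $T_{X/C}=p^*(L^{\oplus2})$ for an ample line bundle $L$. The bundle $T_X$ is an extension of nef bundles. It is therefore nef, and pseudo-effective by Remark \ref{nef}. Since $p^*L^{-1}$ has no non-zero sections on any finite \'etale cover, $p$ is the map of Theorem \ref{main}. It is not locally trivial.
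\end{exam}

\begin{exam}[The ranges of $r$ are optimal]\label{ex-range}
For a K3 surface we have $q=2$, and $\Lambda^2T_X$ is trivial. So Theorem \ref{factor} and Theorem \ref{fujiki} (2) fail for $r=q=2$.

Next let $X=\PP(\OO_C\oplus L)$, where $C$ is a curve of genus $g\geq2$ and $\deg L\geq2g-2$. Then $\Lambda^2T_X=-K_X$ is pseudo-effective, and the MRC quotient is $C$. So Theorem \ref{fujiki} (1) fails for $q=1$ and $r=2$.

Taking products with tori and using the top exterior power gives the same failures for every larger $q$.
\end{exam}

\end{document}
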